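\documentclass[preprint,amsmath,amssymb]{revtex4}

\begin{document}

\title{Effective SUSY and Strong Unification from a Conformal $SU(4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a model of effective supersymmetry with strong unification whose
strong sector remains valid up to the unification scale. The first two
generations are charged under $G_1=SU(4)$, and the third only under
$G_2=SU(3)\times SU(2)\times U(1)$. The large $G_1$ coupling is the infrared
fixed point of supersymmetric QCD with eight flavors. It has no Landau pole,
and its gauge bosons conserve baryon number. The $G_1$ sector contributes
equally to the three beta functions of $G_2$, to all orders in its gauge
coupling, if and only if it contains two generations. Its threshold
correction is found exactly. The heavy sfermion masses obey the exact sum rule
$\int\tilde m^2\,d\ln|X|=|F/X|^2/16$, where $X$ is the messenger mass.
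Including two-loop running of $G_2$, we express $\alpha_s(M_Z)$ through two
holomorphic constants. An estimate of these constants gives $0.114$--$0.119$,
with an uncertainty of about $0.008$.
\end{abstract}

\maketitle

\section{Introduction}

The Higgs boson is still the only new elementary particle found at the LHC.
For light neutralinos, searches exclude gluinos below about 2 TeV and stops
below about 1 TeV \cite{lhc}. If supersymmetry (SUSY) is tied to the
electroweak scale, one attractive spectrum is that of Effective SUSY
\cite{esusy}, in which the sfermions of the first two generations are much
heavier than the other superpartners.

Liu and Zhao \cite{lz}, building on Ref.~\cite{liu}, obtained this spectrum
from gauge mediation with two copies $G_1\times G_2$ of the Standard Model
(SM) group. The first two generations are charged under a strongly coupled
$G_1$, and the third under $G_2$. The couplings of $G_2$ share a Landau pole,
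which is known as strong unification \cite{mpp,glr}, and this gave
$\alpha_s(M_Z)\simeq0.117$. The strong sector was not analyzed. Its couplings
were inputs, their finite size left an uncertainty of $0.005$ unless three
ratios were set equal, and the heavy masses were estimated from a two-loop
formula. There is also a more basic difficulty. As we show below, the $U(1)$
in $G_1$ has a Landau pole some nine orders of magnitude below the scale at
which unification is imposed.

In this paper $G_1$ is replaced by the Pati-Salam color group $SU(4)$
\cite{ps}. Three problems then have to be solved. The strong coupling must
persist up to the unification scale. Unification must survive, although the
fields of $G_1$ do not form $SU(5)$ multiplets and have large anomalous
dimensions. Finally, soft masses and thresholds must be controlled without
expanding in the $G_1$ coupling. We find that the smallest field content, with
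one pair of link fields and one pair of messengers, meets all three
requirements.

Two earlier models are close to this one. Craig, Dimopoulos and Gherghetta
\cite{cdg} unify split families with both gauge sectors weakly coupled. Cohen,
Hook and Torroba \cite{cht} introduced a conformal copy of color, broken by
link fields, to split the squarks. They place the third generation in the
conformal sector, and they note that their matter content spoils unification.

Split families have also been obtained from an extra $U(1)$ \cite{vestiges},
from gauged flavor \cite{cmt} and from compositeness \cite{single}. The group
$SU(4)\times SU(3)\times SU(2)\times U(1)$ is familiar from nonsupersymmetric
flavor models \cite{4321}. Conformal sectors in complete $SU(5)$ multiplets
have been used to correct unification \cite{hvw}, and holomorphy has been used
for both unification \cite{shifman} and soft masses \cite{gr,ar}. We borrow
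these tools. The model itself and Eqs.~(\ref{sumrule}), (\ref{index}) and
(\ref{exact}) are, to our knowledge, new.

Section II describes the model and derives the sum rule for the heavy
sfermions. Section III treats unification and $\alpha_s(M_Z)$. Section IV
collects the results and their limitations.

\section{The Model}

We first explain why $G_1$ has to be changed. In Ref.~\cite{lz} the two
generations and the link fields give the $U(1)$ of $G_1$ a one-loop
coefficient $b\ge4+5=9$. At the breaking scale $M\sim10^7$ GeV the inverse
hypercharge coupling is about 47. For the ratio $g_1^2/g_2^2\ge20$ used there,
the inverse coupling of this $U(1)$ is at most $2.3$, and its one-loop Landau
pole lies below
\begin{equation}
M\exp(2\pi\times2.3/9)\simeq5M .
\end{equation}
To reach $10^{16}$ GeV the inverse coupling would have to exceed
$9\ln(10^9)/2\pi\simeq30$, which means $g_1<g_2$. Embedding $G_1$ in an
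ordinary $SU(5)$ near $M$ would make the proton decay far too fast.

We therefore take
\begin{equation}
G_1=SU(4)_1,\qquad G_2=SU(3)_2\times SU(2)_2\times U(1)_2 .
\end{equation}
The fields charged under $G_1$ are listed in Table~\ref{fields}. Hypercharge
is $Y=Y_1+Y_2$, where $Y_1={\rm diag}(\frac16,\frac16,\frac16,-\frac12)$ is a
generator of $SU(4)_1$. All gauge anomalies cancel. The fields charged only
under $G_2$ are those of Ref.~\cite{lz}: the third generation, $H_u$ and
$H_d$, a vector-like generation $\Psi+\bar\Psi$, and messengers
$T_2+\bar T_2$ in ${\bf10}+\overline{\bf10}$.

\begin{table}[h]
\caption{Fields charged under $G_1$. The generation index is $a=1,2$.}
\label{fields}
\begin{ruledtabular}
\begin{tabular}{cccccl}
 & $SU(4)_1$ & $SU(3)_2$ & $SU(2)_2$ & $Y_2$ & content\\ \hline
$\psi_L^a$ & $\bf4$ & $\bf1$ & $\bf2$ & $0$ & $Q_a,\ L_a$\\
$\psi_u^a$ & $\bar{\bf4}$ & $\bf1$ & $\bf1$ & $-1/2$ & $\bar u_a,\ \bar\nu_a$\\
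$\psi_d^a$ & $\bar{\bf4}$ & $\bf1$ & $\bf1$ & $1/2$ & $\bar d_a,\ \bar e_a$\\
$\Phi$ & $\bf4$ & $\bar{\bf3}$ & $\bf1$ & $-1/6$ & link\\
$\bar\Phi$ & $\bar{\bf4}$ & $\bf3$ & $\bf1$ & $1/6$ & link\\
$T_1$ & $\bf4$ & $\bf1$ & $\bf1$ & $1/2$ & messenger\\
$\bar T_1$ & $\bar{\bf4}$ & $\bf1$ & $\bf1$ & $-1/2$ & messenger
\end{tabular}
\end{ruledtabular}
\end{table}

The $SU(4)_1$ theory has $4+3+1=8$ flavors. This lies inside the conformal
window $6<N_f<12$ \cite{seiberg}, whose existence we take as given. We
normalize kinetic terms as $Z\phi^\dagger\phi$ and define
$\gamma=-d\ln Z/d\ln\mu$. The exact beta function \cite{nsvz} vanishes when
$12=8(1-\gamma)$, so
\begin{equation}
\gamma_*=-\tfrac12 ,
\end{equation}
and each flavor has dimension $3/4$. The coupling $\alpha_4$ stays at this
fixed point between the unification scale $\Lambda$ and the breaking scale
$M$. Its size is therefore an output.

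The numerical value of $\alpha_4$ depends on the scheme. With $C=15/8$, the
one-loop formula $\gamma=-\alpha_4C/\pi$ gives $\alpha_4=4\pi/15=0.84$. The
scheme of Ref.~\cite{kutasov}, in which $(1-\gamma)^2=1+2\alpha_4C/\pi$, gives
$\alpha_4=\pi/3=1.05$. These two numbers will be used only in estimates.

The superpotential of the heavy fields is
\begin{equation}
\label{W}
W=-m_\Phi{\rm Tr}\,\bar\Phi\Phi+\frac h2{\rm Tr}\,(\bar\Phi\Phi)^2
+X\bar T_1T_1+\lambda X\bar T_2T_2+M_\Psi\bar\Psi\Psi ,
\end{equation}
where $X$ is a background superfield with auxiliary component $F$. The masses
of $T_2$ and $\Psi$ are $SU(5)$ symmetric at $\Lambda$, and a messenger parity
is imposed. The quartic operator has dimension 3 at the fixed point, so $h$
runs only logarithmically \cite{gkstw}. We work in the vacuum
\begin{equation}
\bar\Phi\Phi=v^2\,{\bf1}_3,\qquad v^2=m_\Phi/h ,
\end{equation}
which breaks $G_1\times G_2$ to the SM group. Of the 24 link fields, 15 are
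eaten. The others form a massive chiral octet and singlet. The massive vector
multiplets are an octet, a complex triplet with $Y=2/3$, and a singlet. The
messenger $T_1$ splits into a triplet with $Y=2/3$ and a neutral singlet. As
in Ref.~\cite{lz}, all heavy masses are taken to be of the same order $M$.

Holomorphy makes this sector tractable. Let $\Lambda_4$ be the holomorphic
scale of $SU(4)_1$. Consider phase rotations of the $\psi$ fields, of
$(T_1,\bar T_1)$ and of $(\Phi,\bar\Phi)$, together with the $R$ symmetry
under which all chiral superfields are neutral. The parameters
$(\Lambda_4^4,m_\Phi,h,X)$ carry the respective charges
\begin{equation}
\label{charges}
(8,0,0,0),\quad(2,0,0,-2),\quad(6,-2,-4,0),\quad(-8,2,2,2).
\end{equation}
These vectors are linearly independent, so no neutral combination of the
parameters exists. A holomorphic quantity of definite charges is thus a
monomial, whose coefficient can be computed at weak coupling. In particular,
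$v^2=m_\Phi/h$ is exact.

The new gauge bosons conserve baryon number. It is given by $B=q+Y_1/2$, with
$q=\frac14$ for $\psi_L$, $-\frac14$ for $\psi_{u,d}$, $\mp\frac1{12}$ for
$\Phi$ and $\bar\Phi$, and the usual values for the $G_2$ fields. This charge
is unbroken by $v$ and has no $SU(4)_1$ or $SU(3)_2$ anomaly. We impose it on
the superpotential, which removes the dimension-five operators for proton
decay.

We now turn to the soft masses of the first two generations. For this purpose
the $G_2$ and Yukawa couplings may be switched off. The $G_1$ sector then has
an unbroken $SU(4)\times SU(4)$ flavor symmetry acting on the $\psi$ fields,
and an unbroken charge conjugation. All light quark superfields therefore
share one wave function factor $z_q$, and all light leptons share another,
$z_l$. By Eq.~(\ref{charges}) these depend on $X$ only through $s=\ln|X|$. To
leading order in $F/M^2$, and for any gauge coupling \cite{gr},
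\begin{equation}
\label{soft}
\tilde m_r^2=-\frac14\left|\frac FX\right|^2\frac{d^2\ln z_r}{ds^2},
\qquad r=q,l .
\end{equation}

The slope of $\ln z_r$ can be found at both ends of the range of $s$. For
small $X$ the messengers are light, weakly interacting particles in the broken
phase, and $d\ln z_r/ds\to0$.

For large $X$ they decouple first, leaving seven flavors with
$\Lambda_7^5=X\Lambda_4^4$. The quartic operator is now relevant. It drives
the theory to a fixed point with $R(\Phi)=1/2$ and, by anomaly cancellation,
$R(\psi)=3/8$. All gauge-invariant chiral operators have $R\ge3/4$ there,
above the unitarity bound. The exact relation between the physical and
holomorphic couplings \cite{nsvz,ahm} reads
\begin{equation}
\label{seven}
\frac{8\pi^2}{g_4^2}+4\ln g_4^2+3\ln Z_\Phi+4\ln Z_\psi
=5\ln\frac{\mu}{|\Lambda_7|}.
\end{equation}
At the fixed point $g_4$ and $|h|\mu/Z_\Phi^2$ are constants. The flow ends at
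$\mu\propto|m_\Phi|/Z_\Phi$. These conditions fix $\mu$ and $Z_\Phi$ in terms
of $h$ and $m_\Phi$, independently of $X$. Equation (\ref{seven}) then gives
$z_r\propto Z_\psi\propto|X|^{-1/4}$, so $d\ln z_r/ds\to-1/4$.

Integrating Eq.~(\ref{soft}) at fixed $F/X$, we obtain
\begin{equation}
\label{sumrule}
\int d\ln|X|\;\tilde m_q^2=\int d\ln|X|\;\tilde m_l^2
=\frac1{16}\left|\frac FX\right|^2 .
\end{equation}
The result depends little on the quartic fixed point. If $h$ is negligible,
Eq.~(\ref{seven}) with $Z_\Phi=Z_\psi$ and $\mu^2\propto Z_\Phi|v|^2$ gives the
slope $-2/9$, and $1/16$ is replaced by $1/18$.

Equation (\ref{sumrule}) shows that each squared mass is positive over a range
of messenger masses, and that its scale is $|F/X|^2$ with no weak coupling in
front. The sum rule does not give the shape of the functions. In particular,
it does not prove that both are positive at the same $X$, although at two
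loops they are positive for every $X$ \cite{higgsed}. The two-loop formula
also suggests a maximum of
$\tilde m^2\simeq2C(\alpha_4/4\pi)^2|F/X|^2$, or
$\tilde m\simeq(0.13$--$0.16)|F/X|$. Together with Eq.~(\ref{sumrule}), this
corresponds to a peak two to four units wide in $\ln|X|$.

The remaining superpartners feel SUSY breaking only through $G_2$. The gluino
mass follows from the $X$ dependence of Eq.~(\ref{exact}) below,
\begin{equation}
M_3=\frac{\alpha_s}{\pi}\left(1+\frac{d\ln z_q}{ds}\right)\frac FX
\simeq(0.020\mbox{--}0.026)\frac FX .
\end{equation}
The third generation scalars have masses of order $(\alpha_i/4\pi)F/X$. The
spectrum is thus that of Effective SUSY, with $\tilde m$ up to roughly
$(5$--$8)M_3$. The heavy squarks lower the squared stop mass at two loops
\cite{tachyon}. At leading logarithm the shift is
$-\frac{16}{9\pi}[\alpha_s(\tilde m)-\alpha_s(M)]\tilde m_q^2
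\simeq-0.013\,\tilde m_q^2$ for the value of $M$ found below. The gluino adds
about $0.5M_3^2$, which outweighs this for $\tilde m_q\lesssim6M_3$. Smaller
splittings are obtained by moving $X$ away from the peak. The coupling
$yH_uT_2^QT_2^{\bar u}$, which generates $A_t$ \cite{lz,kang}, is kept
unchanged.

The light fermion masses and the mixing with the third generation come from
\begin{equation}
W=y^u_{ab}\psi_L^aH_u\psi_u^b+y^d_{ab}\psi_L^aH_d\psi_d^b
+\kappa^Q_a\bar\Psi_Q(\bar\Phi\psi_L^a)
+\kappa^u_a\bar\Psi_u(\Phi\psi_u^a)
+\kappa^d_a\bar\Psi_d(\Phi\psi_d^a),
\end{equation}
together with Yukawa couplings among $\Psi$ and the third generation. The
$\kappa$ terms mix only quarks, so they also remove the $SU(4)$ relation
between quark and lepton masses. These operators have dimension $5/2$, and
their couplings grow by $(\Lambda/M)^{1/2}$ toward the infrared. We take them
to be still small at $M$, which is protected by the flavor symmetry. The
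$\bar\nu_a$ can be paired with singlets $N_a$ through
$N\bar\Phi^3\psi_u/\Lambda^2$.

\section{Strong Unification}

From now on $i=1,2,3$ labels the $U(1)$, $SU(2)$ and $SU(3)$ factors, with the
usual factor $3/5$ in the $U(1)$ index. We write $\alpha_i$ for the SM
couplings and $\hat\alpha_i$ for those of $G_2$. The minimal SUSY SM (MSSM)
has one-loop coefficients $b=(\frac{33}5,1,-3)$ and adjoint Casimirs
$C^G=(0,2,3)$.

Suppose for the moment that $G_1$ contains $n$ generations, and that $T_1$ has
$Y_2=x$. Adding the links, the generations and the messengers, the Dynkin
indices of the $G_1$ sector under $G_2$ are
\begin{equation}
\label{index}
I=\left(\frac25+\frac{6n}5+\frac{24x^2}5,\ \ 2n,\ \ 4\right).
\end{equation}
Apart from the effect of $h$, which is included exactly below, the flavor
symmetry gives all these fields the same $\gamma$. They therefore contribute
$(1-\gamma)I_i$ to the beta functions of $G_2$ \cite{nsvz}, whatever the value
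of $g_4$. The three entries of Eq.~(\ref{index}) are equal if and only if
\begin{equation}
n=2,\qquad x=\pm\tfrac12 .
\end{equation}
These are the values in Table~\ref{fields}. The condition thus selects exactly
two heavy generations. The same choice gives the messengers ordinary electric
charges and makes $h$ marginal.

With $I=(4,4,4)$, the $G_1$ sector takes the place of two MSSM generations.
Its anomalous dimension adds 2 to each coefficient, $\Psi$ adds 4, and $T_2$
adds 3. Above $M$ we therefore have
\begin{equation}
\hat b_i=b_i+9=\left(\tfrac{78}5,\ 10,\ 6\right).
\end{equation}
For a common Landau pole, the leading logarithms give
\begin{equation}
\frac{2\pi}{\alpha_i(M_Z)}=b_i\ln\frac\Lambda{M_Z}+9\ln\frac\Lambda M .
\end{equation}
We use $\alpha_1^{-1}(M_Z)=59.02$ and $\alpha_2^{-1}(M_Z)=29.58$, which
correspond to $\alpha^{-1}=127.95$ and $\sin^2\theta_W=0.2312$ \cite{pdg}.
Then $\Lambda\simeq2\times10^{16}$ GeV and $M\simeq10^9$ GeV. At this scale
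$\alpha_4/\hat\alpha_i$ lies between about 15 and 45, close to the range that
was assumed in Ref.~\cite{lz}.

Next we compute the threshold at $M$. At weak coupling the holomorphic SM
couplings receive the tree-level term $k_i/g_4^2$, with $k=(\frac25,0,1)$. The
charged heavy multiplets are octets and triplet pairs, with indices
\begin{equation}
I^{(8)}=(0,0,3),\qquad I^{(3)}=\left(\tfrac85,0,1\right),\qquad
I^{(8)}+I^{(3)}=4k .
\end{equation}
A massive vector multiplet contributes $-2I$ to the one-loop coefficient and
has holomorphic mass $v$. The chiral octet has mass $m_\Phi$, and the
messenger triplet has mass $X$. The actual octet masses are $\sqrt2g_4v$ and
$2m_\Phi$, but the two numerical factors cancel. The shift of $8\pi^2/g_i^2$
is therefore
\begin{align}
\Delta_i&=4k_i\ln\frac\mu{\Lambda_4}-8k_i\ln\frac\mu v
+I^{(8)}_i\ln\frac\mu{m_\Phi}+I^{(3)}_i\ln\frac\mu X\nonumber\\
&=-I_i^{(8)}\ln\xi-I_i^{(3)}\ln\eta ,\qquad
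\xi=h\Lambda_4,\quad\eta=\frac{X\Lambda_4}{v^2}.
\label{Delta}
\end{align}
By Eq.~(\ref{charges}), $e^{-\Delta_i}$ must be a monomial. Hence
Eq.~(\ref{Delta}) holds for all $g_4$ and $h$, including nonperturbative
effects of $SU(4)_1$. The scale $\mu$ has cancelled. What remains is the
marginal coupling $\xi$ and the parameter $\eta$, which measures the messenger
mass against the breaking scale.

Set all $Z=1$ at $\Lambda$, and convert to physical couplings
\cite{shifman,ahm}. For $\mu$ between the superpartner masses and $M$,
\begin{align}
\frac{2\pi}{\alpha_i(\mu)}={}&\frac{2\pi}{\hat\alpha_i(\Lambda)}
+b_i\ln\frac\Lambda\mu+4\ln\frac\Lambda{|M_\Psi|}
+3\ln\frac\Lambda{|\lambda X|}
+C_i^G\ln\frac{\hat\alpha_i(\Lambda)}{\alpha_i(\mu)}\nonumber\\
&-\sum_{r\in{\rm MSSM}}I_i(r)\ln Z_r(\mu)
-I_i^{(8)}\ln|\xi|-I_i^{(3)}\ln|\eta| .
\label{exact}
\end{align}
Only $G_2$ instantons and the small couplings $y^{u,d}$ and $\kappa$ have been
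neglected. No relation between the couplings of $G_1$ and $G_2$ has been
assumed.

We take strong unification to mean $\hat\alpha_i(\Lambda)=\alpha_\Lambda\sim1$.
Contracting Eq.~(\ref{exact}) with $c=(5,-12,7)$ removes $\Lambda$, $M_\Psi$
and $\lambda X$, because $c\cdot b=c\cdot(1,1,1)=0$. Matching to the SM at
$\mu_0=2$ TeV gives
\begin{equation}
\label{master}
\frac{14\pi}{\alpha_s(M_Z)}=\frac{24\pi}{\alpha_2(M_Z)}
-\frac{10\pi}{\alpha_1(M_Z)}+\frac{19}2\ln\frac{M_S}{M_Z}
+S_{\rm SM}+S_g+S_Z-21\ln|\xi|-15\ln|\eta| ,
\end{equation}
with
\begin{equation}
S_g=-3\ln\alpha_\Lambda+24\ln\alpha_2(\mu_0)-21\ln\alpha_3(\mu_0),\qquad
S_Z=-\sum_rw_r\ln Z_r(\mu_0).
\end{equation}
The weights $w_r=c\cdot I(r)$ are
$-\frac{21}2,\frac{15}2,\frac92,-\frac92,3$ for $Q,\bar u,\bar d,L,\bar e$,
and $-\frac92$ for each Higgs doublet. The term $S_{\rm SM}$ contains the
two-loop running below $\mu_0$. The scale $M_S$ is the usual effective SUSY
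threshold \cite{cpw},
\begin{equation}
M_S^{19}=\frac{M_2^{32}\,|\mu_H|^{12}\,m_A^3}{M_3^{28}}
\prod_{\rm gen}\frac{m_{\tilde Q}^7\,m_{\tilde L}^3}
{m_{\tilde u}^5\,m_{\tilde d}^3\,m_{\tilde e}^2},
\end{equation}
where $\mu_H$ is the Higgsino mass. For example,
$(M_2,M_3,\mu_H,m_A)=(0.8,3,0.5,2)$ TeV gives $M_S\simeq M_Z$ when the
sfermions within each generation have comparable masses.

It remains to evaluate $S_Z$. The $G_1$ interactions alone contribute
$-3\ln(z_q/z_l)$, since the weights sum to $\frac32$ for the quarks of a
generation and to $-\frac32$ for its leptons. Quarks and leptons lie in the
same $SU(4)$ multiplets above $M$. The large factor $(M/\Lambda)^{1/2}$
therefore cancels in $z_q/z_l$, and so does the running due to $h$.

A weakly coupled field has $\gamma_r=-\sum_j\alpha_jC_j(r)/\pi$ at one loop,
where $C_j(r)$ are its Casimirs. For the $G_1$ fields this formula is
modified. Weakly gauging a flavor symmetry shifts the anomalous dimensions by
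the corresponding anomaly coefficient, divided by the two-point coefficient of
the flavor currents \cite{gkstw}. The anomaly is the same as for free fields.
The two-point coefficient is $-3\,{\rm Tr}\,RTT$ \cite{afgj}, which is
$1-\gamma_*=3/2$ times its free value. At lowest order in $h$, and for the
exact fixed point,
\begin{equation}
\label{dress}
\delta\gamma_r=-\frac23\sum_j\frac{\hat\alpha_jC_j(r)}\pi+\delta\gamma_0 .
\end{equation}
Here $\delta\gamma_0$ is common to all flavors and drops out of $S_Z$. The
same result follows by linearizing the relation
$(1-\gamma_r)^2=1+2\sum_a\alpha_aC_a(r)/\pi$ of Ref.~\cite{kutasov}, where the
sum runs over all four gauge groups.

Let $L_j=\int\alpha_j\,d\ln\mu/2\pi$ over a given range of scales. A weakly
coupled field then contributes $2w_r\sum_jC_j(r)L_j$ to $S_Z$. The
coefficients of $(L_1,L_2,L_3)$ are $(\frac{13}2,-\frac{45}2,4)$ for an
ordinary generation and $(-\frac{27}{10},-\frac{27}2,0)$ for the Higgs pair.
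For a generation in $G_1$, the weights are $-15$ for $\psi_L$ and $\frac{15}2$
for each of $\psi_u$ and $\psi_d$. Their only nonzero $G_2$ Casimirs are
$C_2=\frac34$ and $C_1=\frac3{20}$, respectively, so Eq.~(\ref{dress}) gives
$(3,-15,0)$. Altogether,
\begin{equation}
S_Z=\left[\tfrac{84}5L_1-81L_2+12L_3\right]_{\mu_0}^{M}
+\left[\tfrac{49}5L_1-66L_2+4L_3\right]_M^\Lambda-3\ln\frac{z_q}{z_l}.
\end{equation}
The two-loop SM coefficients \cite{jones} give
\begin{equation}
S_{\rm SM}=\left[\tfrac{42}5L_1-\tfrac{25}2L_2-141L_3\right]_{M_Z}^{\mu_0}
-\tfrac12 ,
\end{equation}
where the last term converts from $\overline{\rm DR}$ to $\overline{\rm MS}$.

In each range, $L_j$ is the logarithm of the ratio of the endpoint couplings,
divided by the one-loop coefficient. Inside these logarithms it is enough to
use one-loop running from the measured couplings. With $M=10^9$ GeV,
\begin{equation}
\begin{aligned}
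\alpha_i^{-1}(\mu_0)&=(57.0,\ 31.1,\ 11.9),\\
\alpha_i^{-1}(M)&=(43.2,\ 29.0,\ 18.2),\\
\hat\alpha_i^{-1}(M)&\simeq(42.7,\ 29.0,\ 17.0).
\end{aligned}
\end{equation}
The resulting terms are given in Table~\ref{terms}. Their sum is
$-59.3-8.3\ln\alpha_\Lambda$, and Eq.~(\ref{master}) becomes
\begin{equation}
\label{result}
\alpha_s^{-1}(M_Z)=7.21-0.48\ln|\xi|-0.34\ln|\eta|
+0.22\ln\frac{M_S}{M_Z}-0.19\ln\alpha_\Lambda-0.07\ln\frac{z_q}{z_l}.
\end{equation}
Changing $M$ by a factor of ten moves the constant by less than $0.02$. The
top Yukawa coupling and the coupling $y$ add
$\int(9y_t^2+\frac{27}2y^2)\,d\ln\mu/8\pi^2$ to $S_Z$. For squared couplings
below $0.8$, this raises $\alpha_s^{-1}$ by at most about $0.1$.

\begin{table}[h]
\caption{Two-loop terms in Eq.~(\ref{master}). The $L_j$ are quoted for
$\alpha_\Lambda=1$.}
\label{terms}
\begin{ruledtabular}
\begin{tabular}{lcl}
term & $(L_1,L_2,L_3)$ & value\\ \hline
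$S_{\rm SM}$ & $(0.0085,\ 0.0162,\ 0.0487)$ & $-7.5$\\
$S_Z$, from $\mu_0$ to $M$ & $(0.042,\ 0.070,\ 0.142)$ & $-3.3$\\
$S_Z$, from $M$ to $\Lambda$ & $(0.241,\ 0.337,\ 0.472)$ &
$-18.0-5.3\ln\alpha_\Lambda$\\
$S_g$ & & $-30.5-3\ln\alpha_\Lambda$
\end{tabular}
\end{ruledtabular}
\end{table}

The two-loop terms from above $M$ lower $\alpha_s^{-1}$ by about $0.9$. They
are absent when one-loop fixed-point ratios are imposed at $M$, as in
Ref.~\cite{lz}. Without a threshold from $G_1$ we would find
$\alpha_s(M_Z)\simeq0.139$. For $\alpha_\Lambda=1$, $M_S=M_Z$ and $z_q=z_l$,
the measured value $0.1180$ \cite{pdg} requires
\begin{equation}
\label{need}
|\xi^7\eta^5|^{1/12}\simeq0.21 .
\end{equation}

We can estimate whether the fixed point supplies this number. Neglect the slow
running due to $G_2$ and $h$. The tree-level vector masses are
$M_{V8}=\sqrt2M_{V3}=g_4v\sqrt{2Z}$, and the chiral masses are
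$M_8=2m_\Phi/Z$ and $M_T=X/Z$. Using
$|\Lambda_4|^4=\mu^4(g_4Z)^{-8}e^{-8\pi^2/g_4^2}$ at
$\mu^{12}=M_{V8}^7M_{V3}^5$, we find
\begin{equation}
\label{estimate}
-21\ln|\xi|-15\ln|\eta|=\frac{18\pi}{\alpha_4}
+21\ln\frac{M_{V8}}{M_8}+15\ln\frac{M_{V3}}{M_T}.
\end{equation}
Take each chiral multiplet degenerate with its vector multiplet, in the spirit
of Ref.~\cite{lz}. The two values of $\alpha_4$ in Section II then give
$|\xi^7\eta^5|^{1/12}=0.15$ and $0.22$, and hence
\begin{equation}
\label{alphas}
\alpha_s(M_Z)\simeq0.114\quad\mbox{and}\quad0.119 .
\end{equation}
The finite $G_1$ coupling thus has the sign and size needed to compensate the
two-loop running.

Equation (\ref{alphas}) is only an estimate, because the masses in
Eq.~(\ref{estimate}) receive corrections of order one. A factor of two in
$M_8$ or $M_T$ changes $\alpha_s^{-1}$ by $0.33$ or $0.24$. A factor of three
in $\alpha_\Lambda$ changes it by $0.21$, and an offset of $0.1$ in
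$\hat\alpha_2^{-1}(\Lambda)$ by $0.17$. The two values of $\alpha_4$ differ by
$0.31$ in their effect. In quadrature, these amount to about $0.008$ in
$\alpha_s(M_Z)$.

\section{Summary and Discussion}

We have realized Effective SUSY with the gauge group
$SU(4)_1\times SU(3)_2\times SU(2)_2\times U(1)_2$, broken to the SM at
$M\simeq10^9$ GeV. The first factor sits at a strongly coupled fixed point,
and the other three unify strongly near $2\times10^{16}$ GeV. The model goes
beyond that of Ref.~\cite{lz} in four respects.

(1) The strong sector is valid up to the unification scale, where before it
ended near $5M$. Its coupling is fixed by the dynamics, and it does not cause
proton decay.

(2) It preserves the differential running of the MSSM to all orders in $g_4$.
This property requires exactly two heavy generations.

(3) Its threshold correction, Eq.~(\ref{Delta}), is exact. The equality of
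three coupling ratios is no longer needed, and the two-loop running above $M$
is included.

(4) The heavy sfermion masses satisfy Eq.~(\ref{sumrule}), which involves no
expansion in the strong coupling.

The model also differs from the other two closest constructions.

(a) In Ref.~\cite{cdg} the two sectors have comparable couplings, and the
product of their unification scales is tied to the breaking scale. Here the
usual unification scale is retained, and the splitting comes from the fixed
point.

(b) In Ref.~\cite{cht} the conformal sector suppresses the third generation
masses and spoils unification. Here it generates the masses of the first two
generations and preserves unification.

Several things have not been achieved. First, our numerical estimate of
$\alpha_s(M_Z)$ is not more precise than the value quoted in Ref.~\cite{lz}.
Its uncertainty includes thresholds and boundary terms that were left out
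there, and reducing it requires masses in the strongly coupled theory.
Second, the positivity of squark and slepton squared masses at a common
messenger mass is established only at two loops. Third, the coincidence of the
heavy scales and the smallness of the light Yukawa couplings are inputs, and
we have not fitted fermion masses and mixings. Finally, the model does not
reduce the electroweak tuning caused by the gluino bound \cite{vestiges}. A
calculation of $z_q$ and $z_l$ across the threshold would fix the heavy
spectrum as a function of $\eta$, the same parameter that enters
Eq.~(\ref{result}).

\end{document}
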